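\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newcommand{\Cycl}{\operatorname{Cycl}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Degenerate sliding cycles in regularized PWL systems]
{Sharp and infinite cyclicity of sliding cycles in regularizations of piecewise linear two-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Sotomayor--Teixeira regularizations of piecewise linear vector fields with a two-fold of type $VV_1$ or $VI_3$. Compact families of sliding cycles are known to have cyclicity at most two, provided that the slow divergence integral is not identically zero. We remove this hypothesis. For an explicit class of regularization functions, which contains the usual ones, the cyclicity is always at most four, and four is attained. Without a condition on the regularization function there is no bound. For one fixed piecewise linear system, every positive integer occurs as the cyclicity, and a single monotone function gives every sliding cycle on one side infinite cyclicity. We also obtain arbitrarily many small limit cycles near a generic $VI_3$ two-fold. Hence the number of limit cycles of Sotomayor--Teixeira regularizations of piecewise linear systems is unbounded, which answers a question of Huzak and Kristiansen.
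\end{abstract}

\maketitle

\section{Introduction and statement of the problem}

The second part of Hilbert's 16th problem asks for a bound on the number of limit cycles of a planar polynomial vector field in terms of its degree. The same question can be asked for piecewise polynomial vector fields. For piecewise linear (PWL) fields with a straight switching line, there are at most eight crossing limit cycles \cite{CFSN}.

Here we consider the question for regularizations in the sense of Sotomayor and Teixeira \cite{ST96}, where the discontinuity is replaced by a monotone transition $\phi$ across a thin strip. Huzak and Kristiansen \cite{HK23} obtained arbitrarily many limit cycles, by varying $\phi$, when one of the two fields is quadratic. For PWL fields, unboundedness is known for nonlinear regularizations \cite{DMHP} and for non-monotone transitions \cite{HP}. Whether a uniform bound exists for Sotomayor--Teixeira regularizations of PWL fields is left open in \cite{HK24,HP,HKPS}. In \cite{HP} this is singled out as the only case in which a bound could be expected.

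The known upper bounds in this case concern sliding cycles through a two-fold. They were obtained for the invisible side of a $VI_3$ two-fold in \cite{HK24,HHPY}, and for both sides of the $VV_1$ and $VI_3$ two-folds by Huzak, Kristiansen, Perez and da Silva \cite{HKPS}. The main result of \cite{HKPS} bounds the cyclicity of a compact family of sliding cycles by two, for every $\phi$, \emph{if the slow divergence integral $I$ does not vanish identically}. The case $I\equiv0$ is left open there.

The present paper treats that case and answers the question on uniform bounds. Theorem \ref{A} bounds the cyclicity by four for every PWL two-fold of these types and every versal unfolding, under an explicit condition on $\phi$ that the usual choices satisfy. Theorem \ref{B} shows that four is optimal. Theorem \ref{C} shows that some condition on $\phi$ is needed, since otherwise every value in $\{1,2,\dots,\infty\}$ occurs. Theorem \ref{D} produces unboundedly many limit cycles of a different kind, shrinking to the two-fold, for an open and dense set of $VI_3$ systems.

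All proofs start from the observation that a regularized PWL system has a horizontal line on which the vertical velocity is constant. When this constant vanishes, the line is an exact canard, and we can compute beyond the slow divergence integral without blow-up. The use of a difference map, a breaking parameter and Rolle's theorem comes from canard theory \cite{DD05,DMDR}. The idea of creating limit cycles by designing $\phi$ comes from \cite{HK23}. There it is applied to $I$, whose zeros do not depend on $\phi$ in the PWL case. We apply it to terms of arbitrarily high order in the singular parameter, which leads to a nonlinear moment problem. Small cycles near a regularized two-fold, their Melnikov function and their dependence on $\phi$ were studied in \cite{KH15,BLS}.

Section \ref{s2} fixes the setting and Section \ref{s3} states the results. Section \ref{s4} introduces the normal form and the difference map. Theorems \ref{A} and \ref{B} are proved in Section \ref{s5}, Theorem \ref{C} in Section \ref{s6}, and Theorem \ref{D} in Section \ref{s7}. The estimates on transition maps are proved in Appendix \ref{app}.

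\section{Background on piecewise linear vector fields and regularizations}\label{s2}

\subsection{Two-folds}
Let $Z_\lambda$ be equal to $Z^+_\lambda$ in $y>0$ and to $Z^-_\lambda$ in $y<0$, where
\[
Z^\pm_\lambda=(b_1^\pm+a_{11}^\pm x+a_{12}^\pm y,\ b_2^\pm+a_{21}^\pm x+a_{22}^\pm y)
\]
and the coefficients are smooth functions of $\lambda\sim0$. Throughout, we assume that at $\lambda=0$
\begin{equation}\label{twofold}
b_2^\pm=0,\quad b^\pm:=b_1^\pm\neq0,\quad a_{21}^+>0>a_{21}^-,\quad
\Delta:=a_{21}^+b^--a_{21}^-b^+>0,
\end{equation}
and that the unfolding is \emph{versal}:
\begin{equation}\label{versal}
a_{21}^+\,\partial_\lambda b_2^-\neq a_{21}^-\,\partial_\lambda b_2^+ .
\end{equation}
The fold of $Z_0^\pm$ at the origin is visible if $b^\pm>0$ and invisible if $b^\pm<0$. In the notation of \cite{KRG03}, the two-fold is of type $VV_1$ if both folds are visible, and of type $VI_3$ otherwise.

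We write $T_\pm$ and $D_\pm$ for the trace and determinant of the linear part of $Z_0^\pm$, and put $C=a_{21}^+a_{11}^--a_{21}^-a_{11}^+$ at $\lambda=0$. The Filippov sliding vector field of $Z_0$ is $(\Delta+Cx)/(a_{21}^+-a_{21}^-)$.

\subsection{Regularizations}
A \emph{regularization function} is a smooth function $\phi:\mathbb R\to(0,1)$ with $\phi'>0$, $\phi(-\infty)=0$ and $\phi(+\infty)=1$, such that $t\mapsto\phi(\pm1/t)$ extend smoothly to $t=0^+$. The regularized vector field is
\[
Z^\phi_{\eps,\lambda}=\phi(y/\eps^2)\,Z_\lambda^++\bigl(1-\phi(y/\eps^2)\bigr)Z_\lambda^- .
\]
The reflection $y\mapsto-y$, together with $\phi(s)\mapsto1-\phi(-s)$, preserves our assumptions and exchanges the two half-planes. \emph{We therefore state all results for sliding cycles from above.} Since both signs of $b^+$ are allowed, they cover both sides of both two-folds. Rescaling time, we also assume $a_{21}^+=1$ for all $\lambda$.

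\subsection{Sliding cycles and cyclicity}
Let $\Pi$ be the Poincar\'e half-map of $Z_0^+$ on $y=0$. Let $\mathcal J$ be the open interval of those $x>0$ for which $\Pi(x)<0$ is defined and $\Delta+Cu>0$ on $[\Pi(x),x]$. For $x\in\mathcal J$, the \emph{sliding cycle} $\Gamma_x$ consists of the segment $[\Pi(x),x]$ and the arc of $Z_0^+$ from $(x,0)$ to $(\Pi(x),0)$. Up to a positive constant factor, its slow divergence integral is
\[
I(x)=\int_{\Pi(x)}^x\frac{u\,du}{\Delta+Cu}.
\]

Let $K\subset\mathcal J$ be a compact interval. As in \cite{HKPS}, the cyclicity $\Cycl(K)$ of $\bigcup_{x\in K}\Gamma_x$ is the least $n$ with the following property. There is $d>0$ such that, for all small $\eps>0$ and $\widetilde\lambda\sim 0$, the field $Z^\phi_{\eps,\eps\widetilde\lambda}$ has at most $n$ limit cycles within Hausdorff distance $d$ of some $\Gamma_x$, $x\in K$. If there is no such $n$, the cyclicity is infinite. Taking $K=\{x\}$ defines $\Cycl(\Gamma_x)$.

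With the normalization $a_{21}^+=1$, the result that we extend reads as follows.

\begin{theorem}[{\cite[Section 3]{HKPS}}]\label{known}
The integral $I$ vanishes identically if and only if
\begin{equation}\label{deg}
b^+C=T_+\Delta\quad\text{and}\quad D_+C=0 .
\end{equation}
If \eqref{deg} fails, then $\Cycl(K)\le2$ for every regularization function.
\end{theorem}

\section{Statement of the main results}\label{s3}

Define
\begin{equation}\label{defh}
\phi_c=\frac{-a_{21}^-}{a_{21}^+-a_{21}^-},\qquad s_c=\phi^{-1}(\phi_c),\qquad
h(s)=\frac{s\,(1-\phi(s_c+s))}{\phi(s_c+s)-\phi_c}.
\end{equation}
The function $h$ is smooth and positive on $\mathbb R$, and is a smooth function of $1/s$ at $s=+\infty$. Put $h_0=h(0)>0$ and $h_\infty=h(+\infty)\ge0$. Our condition on $\phi$, imposed at $\lambda=0$, is
\begin{equation}\label{R}\tag{R}
h(s)\neq h_\infty\quad\text{for all } s\in[0,\infty).
\end{equation}

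\begin{remark}\label{examples}
If $1-\phi(s)=o(1/s)$ as $s\to+\infty$, then $h_\infty=0$ and \eqref{R} holds for every $\phi_c$. This covers $\frac12(1+\tanh s)$ and $\frac12(1+s/\sqrt{1+s^2})$. For $\phi=\frac12+\frac1\pi\arctan s$, put $\alpha=\operatorname{arccot}(s_c+s)$ and $\alpha_c=\operatorname{arccot}s_c$. Then
\[
h=\frac{\alpha}{\sin\alpha}\cdot\frac{\sin(\alpha_c-\alpha)}{\alpha_c-\alpha}\cdot\frac1{\sin\alpha_c}
\]
is strictly increasing in $\alpha\in(0,\alpha_c]$, so \eqref{R} again holds for every $\phi_c$. These three functions are invariant under the reflection of Section \ref{s2}.
\end{remark}

The first theorem makes no assumption on the slow divergence integral.

\begin{mtheorem}\label{A}
Let $Z_\lambda$ satisfy \eqref{twofold} and \eqref{versal}, and let $\phi$ satisfy \eqref{R}. Then $\Cycl(K)\le4$ for every compact interval $K\subset\mathcal J$. If the fold of $Z_0^+$ is invisible, then $\Cycl(K)\le3$.
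\end{mtheorem}

The next two theorems concern systems with
\begin{equation}\label{Z}\tag{Z}
C=T_+=0,\qquad D_+\neq0,\qquad T_-\neq0,\qquad \mathcal J\ne\emptyset.
\end{equation}
An example of type $VV_1$, with $\mathcal J=(0,\infty)$ and $\phi_c=2/3$, is
\begin{equation}\label{ex}
Z_0^+=(1-y,\ x),\qquad Z_0^-=(1+2y,\ -2x+y).
\end{equation}
In both theorems $K\subset\mathcal J$ is a compact interval with nonempty interior.

\begin{mtheorem}\label{B}
Let $Z_0$ satisfy \eqref{twofold} and \eqref{Z}, and let $\phi$ satisfy \eqref{R} and $\phi(0)\neq\phi_c$.
\begin{enumerate}
\item If the fold of $Z_0^+$ is visible, there is $x_*\in\mathcal J$ such that, whenever $x_*$ is interior to $K$, some versal unfolding has $\Cycl(K)=4$.
\item If the fold of $Z_0^+$ is invisible, some versal unfolding has $\Cycl(K)=3$.
\end{enumerate}
These numbers are realized by hyperbolic limit cycles.
\end{mtheorem}

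Since $\phi_c$ can be chosen freely, the maximal cyclicity over all PWL families is exactly four for each function in Remark \ref{examples}. For \eqref{ex} one has $x_*\approx2.1$.

\begin{mtheorem}\label{C}
Let $Z_\lambda$ satisfy \eqref{twofold}, \eqref{versal} and \eqref{Z}.
\begin{enumerate}
\item Let $k\ge0$ and let $x_1<\dots<x_k$ be interior points of $K$. There is a regularization function $\phi_k$ for which $\Cycl(K)=k+1$. For all small $\eps>0$, the field $Z^{\phi_k}_{\eps,0}$ has $k$ hyperbolic limit cycles, which converge to $\Gamma_{x_1},\dots,\Gamma_{x_k}$.
\item There is a regularization function $\phi$ such that $\Cycl(\Gamma_x)=\infty$ for every $x\in\mathcal J$. The limit cycles are hyperbolic and occur for $\lambda=0$.
\end{enumerate}
\end{mtheorem}

Thus the number of limit cycles is unbounded already for the single system \eqref{ex} and a single $\phi$. The last theorem shows that unboundedness is not confined to degenerate systems.

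\begin{mtheorem}\label{D}
Let $Z_\lambda$ satisfy \eqref{twofold} and \eqref{versal}, with a two-fold of type $VI_3$ and $b^+T_-\neq b^-T_+$. There are a regularization function $\phi$, flat at $\pm\infty$, and $\ell\in\mathbb R$ with the following property. The number of hyperbolic limit cycles of $Z^\phi_{\eps,\ell\eps^2}$ at distance $O(\eps)$ from the origin tends to infinity as $\eps\to0$.
\end{mtheorem}

We do not claim that \eqref{R} is necessary for the bound four. The function in Theorem \ref{C}(2) is not analytic, and we do not decide whether the cyclicity is finite for every analytic $\phi$.

\section{Normal form and difference map}\label{s4}

From now on $\delta=\eps^2$. The letter $c$ denotes positive constants that may change from line to line. \emph{Exponentially small} means $O(e^{-c/\delta})$.

\subsection{Normal form}\label{nf}
Define $\phi_c$, $s_c$ and $h$ by \eqref{defh} for every $\lambda\sim0$, and put $Z^c=\phi_cZ_\lambda^++(1-\phi_c)Z^-_\lambda$. The second component of $Z^c$ does not depend on $x$. Take the second component of $Z_\lambda^+$ as the new coordinate $x$, and $y-\delta s_c$ as the new coordinate $y$. Then
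\[
Z^+_\lambda=(b+Tx-Dy,\ x),\qquad Z^c=(p+qx+ry,\ \mu+\beta y).
\]
The coefficients are smooth in $(\lambda,\delta)$. They depend on $\delta$ only through the terms $-D\delta s_c$ in $b$, $r\delta s_c$ in $p$, and $\beta\delta s_c$ in $\mu$.

At $\lambda=\delta=0$ the coordinate change is the identity on $y=0$. There we have $(b,T,D)=(b^+,T_+,D_+)$ and $\mu=0$, and $p+qx$ is the sliding vector field, so $p>0$. Condition \eqref{versal} says that $\partial_\lambda\mu\neq0$. Hence $\mu=0$ has a unique small solution $\lambda=\lambda_\delta$, and $\lambda_\delta=O(\delta)$.

Put $s=y/\delta$, $\rho=\delta r$, $\gamma=\delta\beta$ and $\theta(s)=s/(s+h(s))$. Since $\theta=(\phi(s_c+s)-\phi_c)/(1-\phi_c)$, the regularized field is exactly
\begin{equation}\label{NF0}
\theta(s)\,(b+Tx-Dy,\ x)+(1-\theta(s))\,(p+qx+\rho s,\ \mu+\gamma s).
\end{equation}
On the line $y=0$ we have $\dot y=\mu$, so no periodic orbit meets this line. In $y>0$ we divide by $\theta$ and put $w=h(s)/s$, $\kappa=q/p$, $\tau=T-\kappa b$. This gives
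\begin{equation}\label{NF}
\dot x=(b+pw)(1+\kappa x)+\tau x-Dy+\rho h,\qquad
\dot y=x+\mu w+\gamma h .
\end{equation}
We regard $\mu$ and the entries of
\[
\nu=(b,p,\kappa,\tau,D,\rho,\gamma,s_c)
\]
as parameters independent of $\delta$. The regularized system corresponds to $\nu=\nu(\lambda,\delta)$ and $\mu=\mu(\lambda,\delta)$. We write $\nu_0=\nu(0,0)$, at which $\rho=\gamma=0$.

In the rest of this section and in Sections \ref{s5} and \ref{s6} we assume \eqref{deg}, that is,
\[
\tau=\kappa D=0\quad\text{at }\nu_0 .
\]
If $\kappa=0$, the arc of $\Gamma_z$ lies on the conic $x^2=z^2+2by-Dy^2$. If $D=0$, then $b<0$ and $x$ is monotone along the arc. In both cases $1+\kappa x>0$ on $\Gamma_z$, and $\Gamma_z$ has a unique highest point $\pi(z)$, at which it crosses $x=0$ transversally.

\subsection{The difference map}
Fix a compact interval $J\subset\mathcal J$ containing $K$ in its interior. For small fixed $s_0>0$, the segment $S=\{x=0,\ |s|\le s_0\}$ is transverse to \eqref{NF0}. For $z\in J$, let $P_+$ and $P_-$ be the $s$-coordinates of the first points at which the backward and the forward orbit of $\pi(z)$, respectively, meet $S$. Put
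\[
W(z,\nu,\mu)=P_+-P_- .
\]
A closed orbit meets a transversal segment at most once. So the orbit of $\pi(z)$ is periodic if and only if $W=0$. The return map is $P_+^{-1}\circ P_-$, so simple zeros of $W$ correspond to hyperbolic limit cycles.

Let $x_+>0>x_-$ be the endpoints on $y=0$ of the arc through $\pi(z)$ of
\begin{equation}\label{outer}
\dot x=b(1+\kappa x)+\tau x-Dy+\rho h_\infty,\qquad \dot y=x+\gamma h_\infty,
\end{equation}
and define
\[
E^0_\pm(z,\nu)=\frac1{ph_0}\int_0^{x_\pm}\frac{x+\gamma h_0}{1+\kappa x}\,dx .
\]
For $\nu$ near $\nu_0$, both $E_\pm^0$ and $\partial_zE^0_\pm$ are positive on $J$. The following proposition is proved in Appendix \ref{app}.

\begin{proposition}\label{trans}
There is a box $\mathcal N$ centered at $\nu_0$ such that the following holds for every $k$ and all small $\delta>0$.
\begin{enumerate}
\item For $\mu=0$ we have $P_\pm=e^{-E_\pm/\delta}$, where $E_\pm\to E_\pm^0$ in $C^k(J\times\mathcal N)$ as $\delta\to0$.
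\item Let $\nu\in\mathcal N$, $\gamma=O(\delta)$ and $|\mu|\le\delta^2$. Then $P_\pm$ are defined and smooth, $\partial_zP_\pm<0$, and $\partial_\mu W\le-c$. The derivatives in $(z,\mu)$ of order at most $k$ of $P_\pm$ and $\log|\partial_zP_\pm|$ are $O(\delta^{-m})$ for some $m=m(k)$. The orbit from $S$ through $\pi(z)$ to $S$ tends to $\Gamma_z$ as $(\delta,\nu)\to(0,\nu_0)$.
\item There is $d>0$ with the following property. If $\lambda$ is small and the regularized system has a periodic orbit within Hausdorff distance $d$ of some $\Gamma_x$, $x\in K$, then $\mu$ is exponentially small.
\end{enumerate}
\end{proposition}

Define
\[
F(z,\nu)=E_+-E_-,\qquad F^0=E^0_+-E^0_-,\qquad
\mathcal L(z,\nu,\mu)=\delta\log\frac{\partial_zP_-}{\partial_zP_+}.
\]
The zeros of $\mathcal L$ are those of $\partial_zW$. By Rolle's theorem, if $\mathcal L$ has at most $n$ zeros in $J$, then $W$ has at most $n+1$.

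\begin{lemma}\label{reduce}
Let $\nu=\nu(\lambda,\delta)$ and $|\mu|\le\delta^2$, and suppose that $W(\cdot,\nu,\mu)$ has a zero in $J$. Then
\[
\mu=O\bigl(e^{-c/\delta}\|F\|_{C^0(J)}\bigr),\qquad
\|\mathcal L-F\|_{C^k(J)}=O\bigl(\delta\|F\|_{C^{k+1}(J)}\bigr).
\]
\end{lemma}

\begin{proof}
At a zero $z$ we have $c|\mu|\le|W(z,\nu,0)|\le\delta^{-1}e^{-\min E_\pm/\delta}|F(z,\nu)|$. This is the first estimate. For $\mu=0$,
\[
\mathcal L=F-\delta\log\bigl(1+\partial_zF/\partial_zE_-\bigr).
\]
The functions $\partial_zE_\pm$ are bounded in $C^k$ and bounded below, so the last term is $O(\delta\|F\|_{C^{k+1}})$. Passing from $0$ to $\mu$ changes $\mathcal L$ by $O(\delta^{-m}\mu)$ in $C^k$, which is smaller still.
\end{proof}

By Proposition \ref{trans}(3), Lemma \ref{reduce} applies whenever there is a limit cycle to be counted in $\Cycl(K)$.

\begin{lemma}\label{count}
Suppose that $F(\cdot,\nu(\lambda_\delta,\delta))/a_\delta\to G$ in $C^2(J)$, where $|a_\delta|\ge\delta^m$ for some $m$. Suppose also that $G$ has exactly $n$ zeros in $J$, all simple and interior to $K$. Then, for $\lambda=\lambda_\delta$ and small $\delta$, there are $n$ hyperbolic limit cycles converging to the corresponding sliding cycles. Moreover $\Cycl(K)=n+1$, and this number is realized by hyperbolic limit cycles.
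\end{lemma}

\begin{proof}
For $\mu=0$, simple zeros of $F$ are simple zeros of $W$. This gives the first claim.

If there is a limit cycle to be counted, then $\lambda-\lambda_\delta=O(\mu)$ is exponentially small. For such $\lambda$ we still have $F/a_\delta\to G$ in $C^2$, because $\partial_\nu F$ is bounded in $C^2(J)$. By Lemma \ref{reduce}, $\mathcal L/a_\delta\to G$ in $C^1$. So $\mathcal L$ has at most $n$ zeros, and $\Cycl(K)\le n+1$.

For the lower bound, choose $z_*\in K$ to the right of all zeros of $G$. Put $E=E^0_+(\cdot,\nu_0)$, which equals $E^0_-(\cdot,\nu_0)$ because $I\equiv0$. Since $\partial_\mu W\le-c$, the intermediate value theorem gives $\lambda$, exponentially close to $\lambda_\delta$, with $W(z_*)=0$ and
\[
|\mu|\le e^{-(E(z_*)-o(1))/\delta}.
\]
Fix $z<z_*$ with $G(z)\neq0$. Then
\[
|W(z,\nu,0)|=P_-\,|e^{-F/\delta}-1|\ge e^{-(E(z)+o(1))/\delta}.
\]
As $E(z)<E(z_*)$, this dominates $W(z,\nu,\mu)-W(z,\nu,0)=O(\delta^{-m'}\mu)$. Hence $W(z,\nu,\mu)$ has the sign of $-a_\delta G(z)$. It follows that $W$ vanishes near each zero of $G$, as well as at $z_*$.

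Between these $n+1$ zeros lie $n$ zeros of $\partial_zW$, and $\partial_zW$ has no others. So all $n+1$ zeros of $W$ are simple. Finally $\lambda=O(\eps^2)$, so $\widetilde\lambda=\lambda/\eps\to0$.
\end{proof}

\section{Number of limit cycles in the degenerate case}\label{s5}

\subsection{Expansion of $F$}
For $\nu=\nu_0$, define
\begin{equation}\label{g}
g_0(z)=\int_{x_-}^{x_+}\frac{dx}{1+\kappa x},\qquad
g_1(z)=\int\frac{x\,dy}{1+\kappa x},\qquad
g_2(z)=\int\frac{xy\,dy}{1+\kappa x},
\end{equation}
where the last two integrals are taken along the arc from $x_+$ to $x_-$. Since $dy=x\,dt$ on this arc, $g_1>0$.

\begin{proposition}\label{expand}
Let $\Omega=|\tau|+|\gamma|+|\kappa D|+|\kappa\rho|$. As $(\delta,\nu)\to(0,\nu_0)$,
\begin{equation}\label{expF}
ph_0F=\gamma(h_0-h_\infty)\,g_0+(\kappa\rho h_\infty-\tau)\,g_1-\kappa D\,g_2+o(\Omega)
\end{equation}
in $C^4(J)$.
\end{proposition}

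\begin{proof}
Along the orbits of \eqref{outer},
\[
\frac{x+\gamma h_\infty}{1+\kappa x}\,dx=(b-Dy+\rho h_\infty)\,dy+(\tau+\kappa Dy-\kappa\rho h_\infty)\frac{x\,dy}{1+\kappa x}.
\]
Integrate from $x_+$ to $x_-$. The first term on the right contributes nothing. We obtain \eqref{expF} for $F^0$, with no remainder, but with the integrals \eqref{g} evaluated at $\nu$. Evaluating them at $\nu_0$ instead costs $o(\Omega)$.

It remains to estimate $F-F^0$. Let $\mu=\tau=\gamma=0$. If $\kappa=0$, then \eqref{NF} is invariant under $(x,t)\mapsto(-x,-t)$, so $F=0$. If $D=\rho=0$, then \eqref{NF} has the first integral
\[
\int\frac{x\,dx}{1+\kappa x}-\int(b+pw)\,dy,
\]
which is strictly monotone on $S\cap\{s>0\}$, so again $F=0$. Thus $F$, its limit $F^0$, and their difference vanish on
\[
\{\tau=\gamma=\kappa=0\}\cup\{\tau=\gamma=D=\rho=0\}.
\]
By the mean value theorem, $\|F-F^0\|_{C^4(J)}=O(\Omega\,\|F-F^0\|_{C^6(J\times\mathcal N)})$. Here we use only the first set if $D\ne0$ at $\nu_0$, only the second if $\kappa\ne0$ at $\nu_0$, and both, with mixed second derivatives, if $\kappa=D=0$ at $\nu_0$. Proposition \ref{trans}(1) completes the proof.
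\end{proof}

\subsection{Zeros of the leading term}

\begin{proposition}\label{cheb}
Every nontrivial combination $c_0g_0+c_1g_1+c_2g_2$ has at most two zeros in $\mathcal J$ if $b<0$, and at most three if $b>0$, counting multiplicity.

Suppose that $\kappa=0\ne D$. If $b<0$, some combination with $c_0\neq0$ has two simple zeros in any given open subinterval of $\mathcal J$. If $b>0$, there is $x_*\in\mathcal J$ such that some combination with $c_0\ne0$ has three simple zeros in any given neighborhood of $x_*$.
\end{proposition}

\begin{proof}
\emph{Case $\kappa=0\neq D$.} Let $A(z)=\int x\,dy$ along the right half of the arc, and let $t(z)$ be the time spent on that half. From $x^2=z^2+2by-Dy^2$ we get
\[
g_0=2z,\qquad g_1=2A,\qquad Dg_2=2bA+\tfrac23z^3,\qquad A'=zt .
\]
The number $t(z)$ is the first positive zero of the solution of $\ddot x=-Dx$ with $x(0)=z$ and $\dot x(0)=b$. Implicit differentiation gives $t'=-b/(b^2+Dz^2)$.

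After division by $z$, our functions span $\{1,z^2,A/z\}$. The second derivative of $A/z$ with respect to $z^2$ is $R/(4z^5)$, where
\[
R=z^3t'-2z^2t+3A .
\]
Direct differentiation gives
\[
R'=zR_1,\qquad R_1=z^2t''+zt'-t,\qquad zR_1'=(z^3t'')',
\]
and
\[
z^3t''=2bD\Bigl(\frac{z^2}{b^2+Dz^2}\Bigr)^2 .
\]
Hence $R_1'$ has the sign of $bD$.

If $b<0$, then $t$, $A$, $R_1$ and $R$ tend to $0$ as $z\to0$. So $R$ has no zeros, and a nontrivial combination has at most two. Any chord of the graph of $A/z$ over $z^2$ gives two simple zeros.

If $b>0$, then $D>0$ and $\mathcal J=(0,\infty)$. Now $R_1$ increases to the negative limit $-\pi/(2\sqrt D)$. So $R'<0$, and $R$ decreases from $3A(0)>0$ to $-\infty$. Thus $R$ has exactly one zero $x_*$, which is simple, and a nontrivial combination has at most three zeros. The graph of $A/z$ over $z^2$ has a nondegenerate inflection at $z=x_*$. Turning the tangent slightly about this point, in the appropriate direction, gives three simple zeros near $x_*$.

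In both situations simple zeros persist under a small change of $c_0$, so we may take $c_0\neq0$.

\emph{Case $\kappa=D=0$.} Here $g_0,g_1,g_2$ are nonzero multiples of $z,z^3,z^5$, and the claim is clear.

\emph{Case $D=0\neq\kappa$.} Put $u=1+\kappa x$ and $\Lambda(u)=u-1-\log u$. Along the arc, $b\kappa^2y=\Lambda(u)-\Lambda_0$, where $\Lambda_0=\Lambda(u_+)=\Lambda(u_-)$ is the value at the endpoints. The quantity $\sigma=\frac12\log(u_+/u_-)$ is a coordinate on $\mathcal J$ and does not vanish. We have
\[
u_\pm=\frac{\sigma e^{\pm\sigma}}{\sinh\sigma},\qquad
\frac{d\Lambda_0}{d\sigma}=2\coth\sigma-\frac{\sigma}{\sinh^2\sigma}-\frac1\sigma .
\]
Up to nonzero constant factors, $g_0$, $g_1$ and $g_2$ equal $\sigma$,
\begin{align*}
\int_{u_-}^{u_+}(1-1/u)^2du&=2\Bigl(\frac{\sinh^2\sigma}{\sigma}-\sigma\Bigr),\\
\int_{u_-}^{u_+}(\Lambda_0-\Lambda(u))(1-1/u)^2du&=2\Bigl(\frac{\sinh^2\sigma}{\sigma}-\sigma^2\coth\sigma\Bigr).
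\end{align*}
To check the last identity, note that both sides vanish at $\sigma=0$, and that both have as derivative $d\Lambda_0/d\sigma$ times the preceding integral.

After division by $\sigma$, these functions span $\{1,\Phi_1,\Phi_2\}$, where
\[
\Phi_1=\sigma\coth\sigma=1+\sum_{n\ge1}\frac{2\sigma^2}{\sigma^2+n^2\pi^2},\qquad
\Phi_2=\Bigl(\frac{\sinh\sigma}{\sigma}\Bigr)^2 .
\]
As functions of $\sigma^2$, they satisfy $\Phi_1'>0>\Phi_1''$ and $\Phi_2',\Phi_2''>0$. Hence $(\Phi_2'/\Phi_1')'>0$, and a nontrivial combination has at most two zeros.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
By Theorem \ref{known} we may assume \eqref{deg}. Let $(\lambda,\delta)$ be small, and suppose that there is a limit cycle to be counted, so that Lemma \ref{reduce} applies. Then $F\not\equiv0$, since otherwise $\mu=0$ and $W\equiv0$.

\emph{Case 1: $D\neq0$ or $\beta\neq0$ at $\lambda=0$.} Let $\mathbf c=(c_0,c_1,c_2)$ be the vector of coefficients in \eqref{expF}. Since $\rho=\delta r$ and $\gamma=\delta\beta$, we have $\kappa\rho=O(|\kappa D|+|\gamma|)$. By \eqref{R}, $h_0\neq h_\infty$. Therefore $\Omega=O(|\mathbf c|)$, and in particular $\mathbf c\ne0$. Lemma \ref{reduce} and Proposition \ref{expand} give
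\[
\frac{ph_0\mathcal L}{|\mathbf c|}=\sum_{i=0}^2\frac{c_i}{|\mathbf c|}\,g_i+o(1)\quad\text{in }C^3(J).
\]
By Proposition \ref{cheb} and compactness of the unit sphere, $\mathcal L$ has at most three zeros, and at most two if $b<0$. Rolle's theorem gives the required bounds.

\emph{Case 2: $D=\beta=0$ at $\lambda=0$.} We show that there is at most one limit cycle. Here $\lambda_\delta=0$, so $\lambda=O(\mu)$ is exponentially small. Let $p_0,\kappa_0$ be the values of $p,\kappa$ at $\nu_0$. For $\lambda=0$, system \eqref{NF} is
\begin{equation}\label{case2}
\dot x=(b+p_0w)(\chi+\kappa_0x)+\rho(h-h_*),\qquad\dot y=x,
\end{equation}
where $\chi=1+\rho s_c/p_0$ and $h_*=bs_c/p_0$.

If $\kappa_0r=0$ at $\lambda=0$, then \eqref{case2} is reversible or separable. So $F=0$ for $\lambda=0$, and $F=O(\lambda)$ in general. Lemma \ref{reduce} gives $\lambda=O(e^{-c/\delta}\lambda)$. Hence $\lambda=0$ and $F\equiv0$, which was excluded.

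Let $\kappa_0r\neq0$. For $\lambda=0$ we have $\tau=\kappa_0\rho h_*+O(\delta^2)$. So \eqref{expF} becomes
\[
p_0h_0F=\kappa_0\rho\,(h_\infty-h_*)\,g_1+o(\delta)\quad\text{in }C^1(J),
\]
and this remains true for exponentially small $\lambda$. If $h_*\neq h_\infty$, then $\mathcal L$ has no zeros, because $g_1>0$.

If $h_*=h_\infty$, then $\mathcal L=F+o(\delta^2)$ by Lemma \ref{reduce}. It suffices to prove $|F|\ge c\delta^2$ for $\lambda=0$. Along the orbits of \eqref{case2},
\[
\frac{x\,dx}{\chi+\kappa_0x}=\Bigl(b+p_0w+\frac\rho\chi(h-h_\infty)\Bigr)dy-\frac{\kappa_0\rho}{\chi}\,\frac{(h-h_\infty)x^2}{\chi+\kappa_0x}\,dt .
\]
Integrate from $(0,\delta P_+)$ through $\pi(z)$ to $(0,\delta P_-)$. The left side gives $0$. Up to exponentially small errors, the $dy$ term gives $p_0h_0\delta\log(P_-/P_+)=p_0h_0F$. Thus
\[
p_0h_0F=\frac{\kappa_0\rho}{\chi}\int\frac{(h-h_\infty)x^2}{\chi+\kappa_0x}\,dt+O(e^{-c/\delta}).
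\]
By \eqref{R}, the integrand does not change sign. The orbit spends time at least $c\delta$ in the strip $1\le s\le2$, where $|x|\ge c$. Since $|\rho|\ge c\delta$, we obtain $|F|\ge c\delta^2$. \qed

\subsection{Proof of Theorem \ref{B}}
Under \eqref{Z} we have $T=q=0$ at $\lambda=0$. The trace of $Z^c$ is then $\beta=(1-\phi_c)T_-\neq0$. Also $s_c\neq0$, because $\phi(0)\neq\phi_c$.

In the coordinates of Section \ref{nf} for $\lambda=\delta=0$, unfold $Z_0$ by adding $(T_1\lambda x,0)$ to $Z^+_0$ and $(q_1\lambda x,\lambda)$ to $Z^c$. This determines $Z^-_\lambda$ and leaves $\phi_c$ unchanged. We have $\mu=\lambda+\gamma s_c$, so the unfolding is versal and $\lambda_\delta=-\gamma s_c$. For $\lambda=\lambda_\delta$, Proposition \ref{expand} gives
\[
\frac{ph_0F}{\gamma}\to(h_0-h_\infty)\,g_0+s_c\Bigl(T_1-\frac{q_1b}p\Bigr)g_1+\frac{s_cq_1D}{p}\,g_2 .
\]
By the choice of $T_1$ and $q_1$, the limit can be made a nonzero multiple of any combination with $c_0\neq0$. Choose the one given by Proposition \ref{cheb}, with three (if $b>0$) or two (if $b<0$) simple zeros interior to $K$. It has no further zeros, and Lemma \ref{count} applies. \qed

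\section{Sliding cycles of arbitrary cyclicity}\label{s6}

In this section $Z_\lambda$ satisfies \eqref{Z}. At $\lambda=0$ we then have $T=q=0$ and $bpD\beta\neq0$.

\subsection{A class of regularization functions}
Let $\eta$ be a smooth function on $[0,\infty)$ that vanishes near $0$, is rapidly decreasing together with all its derivatives, and satisfies $|\eta|,|s\eta'|\le\frac14$. Define
\[
\phi_\eta(s)=\phi_c+(1-\phi_c)\frac{s}{s+1+\eta(s)},\qquad s\ge0,
\]
with $\phi_c$ taken at $\lambda=0$. Then $\phi_\eta'>0$, because $s\eta'<1+\eta$, and $\phi_\eta$ is smooth in $1/s$ at infinity. Extend $\phi_\eta$ to $s<0$, in a way that does not depend on $\eta$, to obtain a regularization function. For $\lambda=0$ it has $s_c=0$ and $h=1+\eta$ on $[0,\infty)$. In particular $\lambda_\delta=0$.

Let $\lambda=0$, and suppose that $\eta$ has compact support. In \eqref{NF} put $u=\dot y=x+\delta\beta h$ and
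\[
\xi=\tfrac12u^2-\delta G_0-\delta^2G_1,\qquad G_0=bs+p\log s,\qquad G_1=rs-\tfrac12Ds^2 .
\]
From $\dot s=u/\delta$ and $\dot u=b-Dy+pw+\delta rh+\beta\eta'u$ we obtain, where $\pm u>0$,
\begin{equation}\label{xi}
\frac{d\xi}{ds}=\eta\Bigl(\frac{\delta p}{s}+\delta^2r\Bigr)\pm\delta\beta\eta'\sqrt{2(\xi+\delta G_0+\delta^2G_1)} .
\end{equation}
In particular $\xi$ is a first integral wherever $\eta$ vanishes. Let $M^\eta_\pm(\xi,\delta)$ be the solution maps of \eqref{xi} across the support of $\eta$, in the direction of increasing $s$. They are analytic near $\{\xi>0,\ \delta=0\}$, and $M_\pm^\eta=\xi+O(\delta)$.

\begin{lemma}\label{series}
There are numbers $c_{ij}(\eta)$, with $c_{00}=0$, such that
\[
M_+^\eta-M_-^\eta=\sum_{i,j\ge0}c_{ij}(\eta)\,\delta^{i+2j+1}\,\xi^{1/2-i-j}.
\]
Hence the coefficient of $\delta^{N+1}$ lies in
\[
V_N=\{\xi^{1/2-N}B(\xi):\ B\text{ is a polynomial of degree at most }N/2\}.
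\]
If $M_+^\eta-M_-^\eta=\delta^{N+1}Q+O(\delta^{N+2})$, then
\begin{equation}\label{FQ}
\delta^{-N-1}F\to-Q(z^2/2)/p\quad\text{in }C^2(J).
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{xi}, replace the factor $\pm\delta$ in front of $\beta$ by $\alpha_2$, the remaining $\delta$'s by $\alpha_0$, and the $\delta^2$'s by $\alpha_1$. The resulting equation is invariant under
\[
(\xi,\alpha_0,\alpha_1,\alpha_2)\mapsto(t\xi,t\alpha_0,t\alpha_1,\sqrt t\,\alpha_2),\qquad t>0 .
\]
So its solution map is a series in the monomials $\alpha_0^i\alpha_1^j\alpha_2^l\,\xi^{1-i-j-l/2}$. Only odd $l=2m+1$ contribute to $M_+^\eta-M_-^\eta$. Renaming $j+m$ as $j$ gives the stated form. The coefficient $c_{00}$ is a multiple of $\int\eta'\,ds=0$.

Above the support of $\eta$, the orbit of $\pi(z)$ has $\xi=\xi_\delta(z)$, where $\xi_\delta\to z^2/2$ with all derivatives. Below the support, its right and left parts have $\xi=(M_\pm^\eta)^{-1}(\xi_\delta)$. At $(0,\delta P_\pm)$, the definition of $\xi$ gives $\xi=pE_\pm+\delta^2\beta^2/2$, up to terms that are exponentially small with their $z$-derivatives. Subtracting the two values yields \eqref{FQ}.
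\end{proof}

\subsection{Prescribing the leading term}
The next lemma is the key step. It changes one term of the expansion at will, by a correction that is both small and far away.

\begin{lemma}\label{moment}
Let $N\ge1$ and $Q\in V_N$. Let $\eta$ have compact support and satisfy $M_+^\eta-M_-^\eta=O(\delta^{N+1})$. For every large $L$ there is a smooth function $\zeta$, supported in $(L,2L)$, such that $\zeta^{(n)}=O(L^{-N/2-n})$ for each $n\ge0$ and
\[
M_+^{\eta+\zeta}-M_-^{\eta+\zeta}=\delta^{N+1}Q+O(\delta^{N+2}).
\]
\end{lemma}

\begin{proof}
For large $L$ we have $M_\pm^{\eta+\zeta}=M^\zeta_\pm\circ M_\pm^\eta$. All these maps are $\xi+O(\delta)$. So if both differences are $O(\delta^{N+1})$, their coefficients of $\delta^{N+1}$ add. By Lemma \ref{series}, it therefore suffices to find $\zeta$ with $c_{ij}(\zeta)=0$ for $0<i+2j<N$ and with prescribed values of $c_{ij}(\zeta)$ for $i+2j=N$. Below, $(i,j)$ ranges over $0<i+2j\le N$.

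The functions $1$ and $\sigma^{i+j}\log^j\sigma$ are linearly independent on $(1,2)$. Hence there is a finite-dimensional space $\mathcal V\subset C_c^\infty((1,2))$ on which the functionals
\begin{equation}\label{dual}
\psi\mapsto\int\psi'(\sigma)\,\sigma^{i+j}\log^j\sigma\,d\sigma
\end{equation}
form a basis of the dual space. We look for
\[
\zeta(s)=L^{-N/2}\psi(s/L),
\]
with $\psi\in\mathcal V$ bounded independently of $L$. The bounds on $\zeta^{(n)}$ are then automatic.

Put $s=L\sigma$, $\delta=d/L$ and $\varsigma=L^{-N/2-1}$. Equation \eqref{xi} for $\zeta$ becomes
\[
\frac{d\xi}{d\sigma}=\varsigma d\Bigl[\psi\Bigl(\frac p\sigma+dr\Bigr)\pm\beta\psi'\sqrt{2(\xi+dA+d^2B)}\Bigr],
\]
where
\[
A=b\sigma+\frac{p\log(L\sigma)}L,\qquad B=-\frac{D\sigma^2}2+\frac{r\sigma}L
\]
are bounded on $[1,2]$ uniformly in $L$. Therefore
\[
M_+^\zeta-M_-^\zeta=2\beta\varsigma d\int\psi'\sqrt{2(\xi+dA+d^2B)}\,d\sigma+O(\varsigma^2),
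\]
uniformly for $\psi$ in bounded sets and for complex $(d,\xi)$ in a fixed neighborhood of $(0,1)$. Compare coefficients with Lemma \ref{series}, using Cauchy's estimates in $d$ and the independence of the powers of $\xi$. This gives
\[
L^{-(i+2j+1)}c_{ij}(\zeta)=\varsigma\,k_{ij}\Bigl(\int\psi'A^iB^j\,d\sigma+O(\varsigma)\Bigr),
\]
where $k_{ij}=2\sqrt2\,\beta\binom{1/2}{i+j}\binom{i+j}{i}\neq0$. So the equations to be solved have the form
\begin{equation}\label{sys1}
\int\psi'A^iB^j\,d\sigma=L^{-N/2}a_{ij}+O(L^{-N/2-1}).
\end{equation}
Here the $a_{ij}$ are constants, and the error term is continuous in $\psi$ and uniform on bounded sets.

The functions $A^iB^j$ become linearly dependent as $L\to\infty$, so we change basis. Put
\[
U=L\Bigl(B+\frac{D}{2b^2}A^2\Bigr)-\frac1b\Bigl(r+\frac{Dp}b\log L\Bigr)A .
\]
Then
\[
A\to b\sigma,\qquad U=\frac{Dp}b\,\sigma\log\sigma+O\Bigl(\frac{\log^2L}L\Bigr).
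\]
Each $A^iU^j$ is a linear combination of the $A^{i'}B^{j'}$ with $0<i'+2j'\le N$. The coefficients are $O(L^j)$, hence $O(L^{N/2})$, and the substitution is invertible. So \eqref{sys1} is equivalent to
\[
\int\psi'A^iU^j\,d\sigma=\widetilde a_{ij}(L)+O(1/L),
\]
with $\widetilde a_{ij}(L)$ bounded and independent of $\psi$.

Since $bpD\neq0$, the functionals on the left converge to nonzero multiples of \eqref{dual}. For large $L$ they define an isomorphism from $\mathcal V$ whose inverse is bounded uniformly in $L$. Brouwer's fixed point theorem now gives a solution $\psi$ in a ball of $\mathcal V$ that does not depend on $L$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
When applying Lemma \ref{moment} at order $N$, we always take $(L,2L)$ to the right of all earlier supports. We also take $L$ so large that
\begin{equation}\label{small}
|s^{m+n}\zeta^{(n)}(s)|\le\tfrac14\qquad\text{for integers }0\le n\le N,\quad 0\le m<N/2 .
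\end{equation}
The supports are disjoint, so every sum of such corrections satisfies $|\eta|,|s\eta'|\le\frac14$.

(1) Start from $\eta=0$, and apply Lemma \ref{moment} once, with $N=2k+1$ and
\[
Q=\xi^{1/2-N}\prod_{i=1}^k(\xi-x_i^2/2)\in V_N .
\]
By \eqref{FQ}, the function $\phi_k=\phi_\zeta$ satisfies the hypotheses of Lemma \ref{count} with $n=k$ and $\lambda_\delta=0$. This proves (1).

(2) Let $(z_i)_{i\ge1}$ be a dense sequence of distinct points of $\mathcal J$, and put
\[
Q_N=\xi^{1/2-N}\prod_{1\le i\le N/2}(\xi-z_i^2/2)\in V_N .
\]
We construct compactly supported functions $\eta_N$ with $M_+^{\eta_N}-M_-^{\eta_N}=O(\delta^{N+1})$, starting from $\eta_1=0$.

Given $\eta_N$, Lemma \ref{moment} provides $\zeta_N$ such that $\eta_N+\zeta_N$ has the leading term $\delta^{N+1}Q_N$. By \eqref{FQ} and Lemma \ref{count}, we can fix $\delta_N<1/N$ with the following property. For $\lambda=0$, $\delta=\delta_N$ and $\phi=\phi_{\eta_N+\zeta_N}$, there are distinct hyperbolic limit cycles within distance $1/N$ of the $\Gamma_{z_i}$, $i\le N/2$. These cycles lie in a region $s<L_N$.

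Now apply Lemma \ref{moment} again at order $N$, with $Q=0$ and $L>L_N$, to obtain $\zeta_N'$. Put $\eta_{N+1}=\eta_N+\zeta_N+\zeta_N'$. The difference of its two maps is $O(\delta^{N+2})$, which closes the induction.

Let $\eta=\sum_N(\zeta_N+\zeta_N')$. The sum is locally finite. By \eqref{small}, $s^{m+n}\eta^{(n)}$ is bounded for all $m$ and $n$. So $\phi_\eta$ is a regularization function. It agrees with $\phi_{\eta_N+\zeta_N}$ on $s<L_N$. Hence, for every $N$, the field $Z^{\phi_\eta}_{\sqrt{\delta_N},0}$ has all the limit cycles constructed at step $N$.

Every neighborhood of a point $x\in\mathcal J$ contains infinitely many $z_i$. So the number of these limit cycles within any given distance of $\Gamma_x$ tends to infinity with $N$. Since $\delta_N\to0$, we conclude that $\Cycl(\Gamma_x)=\infty$. \qed

\section{Limit cycles near the two-fold}\label{s7}

We prove Theorem \ref{D}. After a reflection we may assume $b^+<0$. We use the normal form of Section \ref{nf}, which does not require \eqref{deg}.

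We shall choose $\phi$ with $\phi(0)=\phi_c$ at $\lambda=0$. For $\lambda=\ell\eps^2$ we then have $\mu=m\eps^2+O(\eps^4)$, and by \eqref{versal} any value of $m$ can be obtained by the choice of $\ell$. Put $x=\eps X$ and $y=\eps^2s$, and rescale time by $\eps$. On compact subsets of $s>0$, system \eqref{NF} becomes
\begin{equation}\label{ham}
\begin{aligned}
X'&=b+pw+\eps(T+qw)X+O(\eps^2),\\
s'&=X+\eps(m+\beta s)w+O(\eps^2),
\end{aligned}
\end{equation}
with the coefficients and $w=w(s)$ taken at $\lambda=0$.

Let $w_*=-b/p>0$ and $\vartheta=T+(q+\beta)w_*$. The field $Z_0^++w_*Z^c$ has trace $\vartheta$ and vanishes at the origin. So it is a nonzero multiple of $b^-Z_0^+-b^+Z_0^-$, and our hypothesis says that $\vartheta\neq0$. Choose $m$ with $(m+\beta)\vartheta>0$. For a smooth function $\omega$, let $w$ solve the linear equation
\begin{equation}\label{odew}
T+qw+\bigl((m+\beta s)w\bigr)'=\omega(s),\qquad w(1)=w_* .
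\end{equation}
For $\omega=0$ we have $w'(1)=-\vartheta/(m+\beta)<0$. So there is a compact interval $\mathcal U\subset(0,\infty)$ around $1$ on which $w>0$ and $w'<0$ for all small $\omega$. On $\mathcal U$ define $\phi=\phi_c+(1-\phi_c)/(1+w)$. Extend it to a regularization function that is flat at $\pm\infty$ and has $\phi(0)=\phi_c$.

For $\eps=0$, system \eqref{ham} is Hamiltonian, with $H=X^2/2-\int_1^s(b+pw)$, and it has a center at $(0,1)$. By \eqref{odew}, the divergence of its term of order $\eps$ is $\omega(s)$. By the Poincar\'e--Pontryagin theorem (see \cite[Part II]{CL}), each simple zero $E>0$ of
\[
\mathcal M(E)=\iint_{H\le E}\omega(s)\,dX\,ds
\]
gives a hyperbolic limit cycle near $\{H=E\}$ for all small $\eps>0$. It remains to find a small $\omega$ for which $\mathcal M$ has infinitely many simple zeros.

Start from $\omega_0=0$. Suppose that $\omega_n$ vanishes on an interval $\mathcal U_n$ around $1$ and gives $n$ simple zeros, and let $H_n$ be its Hamiltonian. We consider only values of $E$ for which the oval $\{H_n=E\}$ lies over the interior of $\mathcal U_n$. Take nonnegative bump functions $\alpha_1,\alpha_2$ with disjoint supports in $s>1$, both met by such ovals, with $\alpha_1$ nearer to $1$. The quotient
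\[
\iint_{H_n\le E}\alpha_2\Big/\iint_{H_n\le E}\alpha_1
\]
is first zero and then positive, so it has nonzero derivative somewhere. Hence, for some linear combination $\alpha$ of $\alpha_1$ and $\alpha_2$, the function $\iint_{H_n\le E}\alpha$ has a simple zero.

Put $\omega_{n+1}=\omega_n+\varsigma_n\alpha$. Near that zero, the new function $\mathcal M$ is $\varsigma_n(\iint_{H_n\le E}\alpha+O(\varsigma_n))$ in $C^1$. So for small $\varsigma_n\ne0$ it has a new simple zero, and it keeps the $n$ earlier ones. Also $\omega_{n+1}$ still vanishes near $1$.

Simple zeros persist under $C^2$-small changes of $\omega$. So if the $\varsigma_n$ decrease fast enough, then $\omega_n$ converges in $C^\infty$ to a small function $\omega$ that keeps all of them. \qed

\begin{remark}
The proof uses $\phi$ only near $s=0$ and on $\mathcal U$. Theorem \ref{D} therefore also holds for the original transition functions of \cite{ST96}, which are constant outside a compact interval.
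\end{remark}

\appendix

\section{Proof of Proposition \ref{trans}}\label{app}

The symmetry $(x,t,T,q,\gamma,\mu)\mapsto-(x,t,T,q,\gamma,\mu)$ of \eqref{NF0} exchanges the roles of $P_+$ and $P_-$. So it suffices to treat $P_-$, and to show that $\partial_\mu P_-\ge c$.

We use the following consequence of Gronwall's inequality, applied to the variational equations. Suppose that the right-hand sides of scalar equations converge in $L^1$ with respect to the independent variable, with values in $C^{k+1}$ with respect to the unknown and the parameters. Then the solutions converge in $C^k$ with respect to initial values and parameters.

\subsection{From $\pi(z)$ to the sliding strip}
Choose $y_0>0$ so that $|x|\ge c$ on the parts of the arcs of $\Gamma_z$, $z\in J$, that lie in $y\le y_0$. In $y\ge y_0/2$, the functions $h$ and $w$ are smooth in $\delta/y$, with values $h_\infty$ and $0$ at $\delta=0$. There \eqref{NF} is a regular perturbation of \eqref{outer}.

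From $y=y_0$ down to $s=s_0/2$, use $y$ as the independent variable. The denominator $x+\mu w+\gamma h$ stays away from zero. The functions $w$ and $h-h_\infty$, and their derivatives in $s_c$, are $O(\delta/y)$, and so have $L^1$ norm $O(\delta|\log\delta|)$.

Hence the orbit reaches $s=s_0/2$ at a point $x_{\rm in}$, and $x_{\rm in}\to x_-$ in $C^k(J\times\mathcal N)$, uniformly for $|\mu|\le\delta^2$. The derivatives of $x_{\rm in}$ involving $\mu$ are bounded, and $|\partial_zx_{\rm in}|\ge c$.

In the strip $|s|\le s_0$, for $x_{\rm in}\le x\le0$, the orbits satisfy
\begin{equation}\label{strip}
\delta\frac{ds}{dx}=f:=\frac{s(x+\gamma h)+\mu h}{n(x,s)},
\end{equation}
where $n=h(p+qx+\rho s)+s(b+Tx-\delta Ds)$. For small $s_0$ we have $n\ge c$ and $\partial_s(s/n)\ge c$.

\subsection{Proof of item (1)}
Let $\mu=0$ and $v=-\delta\log s$. Then $dv/dx=-(x+\gamma h)/n$, evaluated at $s=e^{-v/\delta}$. The limiting equation is
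\begin{equation}\label{lim}
\frac{dv}{dx}=-\frac{x+\gamma h_0}{h_0(p+qx)},\qquad v(x_-)=0 .
\end{equation}
Fix $v_0>0$ so small that its solution reaches $v_0$ while $x\le-c$.

Up to $v=v_0$, use $v$ as the independent variable. The right-hand sides converge in $L^1$, because $\int_0^\infty e^{-v/\delta}dv=\delta$. After that, use $x$. On $v\ge v_0/2$ the right-hand sides converge with all derivatives, and the solution of \eqref{lim} stays in $v\ge v_0$ if $\mathcal N$ is small. Therefore $E_-=v|_{x=0}\to E_-^0$ in $C^k$.

\subsection{Proof of item (2)}
Let $\gamma=O(\delta)$ and $|\mu|\le\delta^2$. Then $\partial_sf=x\,\partial_s(s/n)+O(\delta)$. Along a solution in the strip, put
\[
\Psi(x_1,x_2)=\exp\Bigl(\frac1\delta\int_{x_1}^{x_2}\partial_sf\,dx\Bigr),\qquad x_{\rm in}\le x_1\le x_2\le0 .
\]
We have $\Psi\le1+O(\delta)$, $\Psi(x_{\rm in},0)\le e^{-c/\delta}$, and $\Psi(x_1,0)\ge\frac12$ for $x_1\in[-\delta,0]$.

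Since $f(x,0)=O(\mu)$, the same bound on $\partial_s f$ gives $|s|\le(1+O(\delta))s_0/2+O(\mu/\delta)$. So the solution stays in the strip until it reaches $S$. This proves that $P_-$ is defined and that the orbit converges to the left part of $\Gamma_z$.

The first variations of $s(0)$ are
\[
\frac{\partial s(0)}{\partial x_{\rm in}}=-\frac{f(x_{\rm in},s_0/2)}{\delta}\,\Psi(x_{\rm in},0),\qquad
\frac{\partial s(0)}{\partial\mu}=\frac1\delta\int_{x_{\rm in}}^0\frac hn\,\Psi(x,0)\,dx .
\]
The first is nonzero and exponentially small. The second is at least $c$, as is seen by integrating over $[-\delta,0]$. Hence $\partial_\mu P_-\ge c$ and $\partial_zP_-\neq0$. By item (1), the sign of $\partial_zP_-$ is negative.

Higher variations solve the same linear equation, with forcing terms polynomial in $1/\delta$ and in the lower variations. By induction they are $O(\delta^{-m})$. The same bounds hold for the derivatives of
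\[
\log|\partial_zP_-|=\log|\partial_zx_{\rm in}|+\log\frac{|f(x_{\rm in},s_0/2)|}{\delta}+\frac1\delta\int_{x_{\rm in}}^0\partial_sf\,dx,
\]
because $|f(x_{\rm in},s_0/2)|\ge c$.

\subsection{Proof of item (3)}
The periodic orbit does not meet $y=0$, so it lies in $y>0$. Choose $a,y_1>0$ such that every $\Gamma_z$, $z\in J$, meets $[-4a,4a]\times[-y_1,y_1]$ exactly in $[-4a,4a]\times\{0\}$.

Suppose that $\mu>0$. Start at a point of the orbit within distance $2d$ of $(2a,0)$, in the normal coordinates, where we measure distances from now on. The field \eqref{NF0} is bounded there. So for a time $t_0$ independent of small $d$ and $\delta$, the orbit stays in $[a,3a]\times(0,y_1/2]$, and hence in $y\le2d$. In this region, for small $\mu$ and $\gamma$,
\[
\dot y=\theta(x+\gamma h)+(1-\theta)\mu\ge\mu+c_1\min(y/\delta,1)
\]
with a constant $c_1>0$.

If $\mu>e^{-c_1t_0/(4\delta)}$, then $y$ reaches $\delta$ within time $t_0/2$, and exceeds $c_1t_0/2$ at time $t_0$. This is impossible for $d<c_1t_0/4$. For $\mu<0$, the same argument applies in backward time near $(-2a,0)$. \qed

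\end{document}
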